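\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Zo}{\mathfrak{Z}_\omega}
\newcommand{\Bo}{\mathfrak{B}_\omega}
\newcommand{\HC}{\mathfrak{HC}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE Centers of Generalized Quantum Groups\\[4pt] via Traces and Reflections}
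\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the Harish-Chandra-type theorem of Batra and Yamane
for the skew centers of a generalized quantum group with finite root system.
The proof is uniform in the parameters and in the field, and it needs no
Shapovalov determinant. It also shows that the finite-dimensional simple
modules provide a basis of each skew center.
\end{abstract}

Keywords: Harish-Chandra map, Nichols algebras, Weyl groupoids

\section{Introduction}\label{sec:intro}

In this paper, we reprove the theorem of Batra and Yamane
\cite[Theorem~10.4]{BY18} which describes the skew centers of generalized
quantum groups. Our Theorem~\ref{thm:main} contains that theorem, without its
hypothesis that $\chi(\beta,\beta)\ne1$ for all roots $\beta$. It also gives
the basis conjectured in \cite{BY19}. Beyond the construction of the algebra,
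the only result we quote is Heckenberger's theorem on reflections
(Theorem~\ref{thm:Hec}), which \cite{BY18} quotes as well.
Proposition~\ref{prop:center} and Lemma~\ref{lem:simple} adapt known ideas,
credited below. The steps we believe to be new are
Lemmas~\ref{lem:equations} and~\ref{lem:telescope} and
Proposition~\ref{prop:reflect}.

Fix a field $\K$, a free abelian group $\A$ of finite rank, and a
bi-homomorphism $\chi:\A\times\A\to\K^\times$. Fix a basis of $\A$, written as
a map $\pi:I\to\A$, $i\mapsto\al_i$. The generalized quantum group
$U=U(\chi,\pi)$ is the $\K$-algebra with the following properties. (For the
pairing we follow the conventions of \cite[Subsection~2.2]{BY19}.)

\begin{itemize}
\item[(U1)] $U=\bigoplus_{\nu\in\A}U_\nu$ is a graded algebra. It is generated
by elements $E_i\in U_{\al_i}$ and $F_i\in U_{-\al_i}$ $(i\in I)$ together with
a copy $U^0\subset U_0$ of the group algebra of $\A\times\A$, whose standard
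basis is written $K_\lambda L_\mu$. For $x\in U_\nu$,
\[
K_\lambda x=\chi(\lambda,\nu)xK_\lambda,\quad
L_\lambda x=\chi(\nu,\lambda)^{-1}xL_\lambda,\quad
[E_i,F_j]=\delta_{ij}(L_{\al_i}-K_{\al_i}).
\]
\item[(U2)] Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective, where
$U^+$ and $U^-$ are the unital subalgebras generated by the $E_i$ and by the
$F_i$.
\item[(U3)] There is a coproduct for which $K_\lambda$ and $L_\lambda$ are
group-like, $\Delta E_i=E_i\otimes1+K_{\al_i}\otimes E_i$ and
$\Delta F_i=F_i\otimes L_{\al_i}+1\otimes F_i$. There is a pairing $\vartheta$
of $\sum_\lambda U^+K_\lambda$ with $\sum_\lambda U^-L_\lambda$,
non-degenerate on $U^+\times U^-$, such that
\begin{gather*}
\vartheta(K_\lambda,L_\mu)=\chi(\lambda,\mu),\quad
\vartheta(E_i,F_j)=\delta_{ij},\quad
\vartheta(K_\lambda,F_j)=\vartheta(E_i,L_\mu)=0,\\
\textstyle\vartheta(XX',Y)=\sum\vartheta(X,Y_{(2)})\,\vartheta(X',Y_{(1)}),\\
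\textstyle\vartheta(X,YY')=\sum\vartheta(X_{(1)},Y)\,\vartheta(X_{(2)},Y').
\end{gather*}
\end{itemize}
Let $R^+=R^+(\chi,\pi)$ be the set of positive roots, that is, of degrees of
Kharchenko's PBW generators of $U^+$ \cite{Kh99}.

Fix a homomorphism $\omega:\A\to\K^\times$. The {\it skew center} is
\[
\Zo=\{Z\in U_0\mid Zx=\omega(\nu)xZ\text{ for all }\nu\in\A,\ x\in U_\nu\}.
\]
The {\it Harish-Chandra map} $\HC:\Zo\to U^0$ is the restriction of the
projection $U\to U^0$ along $\sum_i(F_iU+UE_i)$.

To describe its image, put $\X=\A\times\A$, and let $\A$ act on $\X$ by
\[
(\lambda,\mu)+\nu:=(\lambda-\nu,\mu+\nu).
\]
Let $\cF$ be the space of finitely supported functions $\X\to\K$. Let
$\hat\rho:\A\to\K^\times$ be the homomorphism with
$\hat\rho(\al_i)=\chi(\al_i,\al_i)$. We have a linear bijection
\[
\iota:\cF\to U^0,\qquad
\iota(p)=\sum_{\lambda,\mu}\hat\rho(\lambda)\,p(\lambda,\mu)\,K_\lambda L_\mu .
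\]
For $\beta\in\A\setminus\{0\}$ and $\xi=(\lambda,\mu)\in\X$, put
\[
q_\beta=\chi(\beta,\beta),\qquad
w_\beta(\xi)=\omega(\beta)\,\frac{\chi(\beta,\mu)}{\chi(\lambda,\beta)} .
\]
Let $c_\beta$ be the least $n\ge2$ with $1+q_\beta+\dots+q_\beta^{n-1}=0$, or
$0$ if there is no such $n$. Consider the following conditions on $p\in\cF$,
each required for all $\xi\in\X$. They are the equations of
\cite[Subsection~9.2]{BY18} for the coefficients of $\iota(p)$, with the powers
of $\hat\rho$ absorbed into $p$.

\begin{itemize}
\item[$(e1)_\beta$] If $q_\beta\ne1$, $c_\beta=0$ and $w_\beta(\xi)=q_\beta^t$
with $t\in\Z\setminus\{0\}$, then $p(\xi-t\beta)=p(\xi)$.
\item[$(e2)_\beta$] If $c_\beta=0$ and $w_\beta(\xi)\notin q_\beta^{\Z}$, then
$p(\xi)=0$.
\item[$(e3)_\beta$] If $q_\beta\ne1$, $c_\beta\ge2$ and
$w_\beta(\xi)=q_\beta^t$ with $0<t<c_\beta$, then
\[
\sum_{x\in\Z}p(\xi-(c_\beta x+t)\beta)=\sum_{x\in\Z}p(\xi-c_\beta x\beta).
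\]
\item[$(e4)_\beta$] If $c_\beta\ge2$ and $w_\beta(\xi)\notin q_\beta^{\Z}$, then
the equation displayed in $(e3)_\beta$ holds for every $t$ with $0<t<c_\beta$.
\end{itemize}
Let $\Bo$ consist of the elements $\iota(p)$ such that $p$ satisfies
$(e1)_\beta$--$(e4)_\beta$ for all $\beta\in R^+$. Weight modules and their
characters are defined in Subsection~\ref{ssec:modules}.

\begin{theorem}\label{thm:main}
Suppose that $R^+$ is finite.

{\rm(1)} The map $\HC:\Zo\to U^0$ is injective, and its image is $\Bo$.

{\rm(2)} As $V$ runs over the isomorphism classes of finite-dimensional simple
weight modules, the elements $\iota(\ch V)$ form a basis of $\Bo$.
\end{theorem}

\begin{example}
Let $\A=\Z\al$, $q=q_\al\ne1$ and $\omega=1$. The Casimir element
$(1-q)FE+L_\al+qK_\al$ is central. Its image under $\HC$ is $\iota(p)$, where
$p$ is the indicator function of $\{\xi,\xi-\al\}$ and $\xi=(0,\al)$. This $p$
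is the character of a two-dimensional module.
\end{example}

The proof has three steps. First, skew central elements are the same thing as
finitely supported traces on $U$, and $\HC$ records the character of the trace.
Second, $(e1)_\beta$--$(e4)_\beta$ are the cases of a single identity, which
such characters satisfy because a certain sum telescopes. Third, we expand a
solution $p$ as a possibly infinite sum of characters of simple highest weight
modules. The identity for a simple root shows that the same sum is a highest
weight expansion for the reflected basis. After reflecting all positive roots,
the sum is bounded both above and below, so it is finite.

The proof in \cite{BY18} is the only one of the general theorem known to us.
It follows Kac's method \cite{Kac84} of inverting Shapovalov matrices and
removing the poles. It uses PBW bases of root vectors and the determinant
formula of \cite{HY10}, explicit singular vectors at roots of unity, a density
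argument on varieties of bi-homomorphisms, and the rank-one results of
\cite{BY15}. We use none of these. In \cite{BY19}, Batra and Yamane attached a
skew central element to each finite-dimensional simple module, and noted that
$\K$ need not be algebraically closed. In \cite{Ya19}, Yamane treated roots
with $q_\beta=1$ in characteristic zero.

The passage between traces and central elements goes back to Drinfeld
\cite{Dr90}, Rosso \cite{Ro90} and Tanisaki \cite{Ta92}, and it is the method
of \cite{BY19}. Proposition~\ref{prop:center} is the invariance of the quantum
Killing form, written in coordinates. We treat weights as formal labels, as in
Lusztig's modified algebra \cite[Chapter~23]{Lu93}, so that the form does not
degenerate at roots of unity. For quantum superalgebras at generic $q$, Luo,
Wang and Ye \cite{LWY22} combined the trace method with the description of
character rings by Sergeev and Veselov \cite{SV11}. Gorelik \cite{Go22} reproved
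that description using specially chosen bases of the root systems. The last
remark of \cite{BY18} asks for an analogue of \cite{SV11} for $U$.
Theorem~\ref{thm:char} is such an analogue, and its proof uses no
classification. Following a highest weight through reflections is standard for
Lie superalgebras; for $U$ it was done in \cite{AYY15}.

Sections~\ref{sec:notation} and~\ref{sec:rankone} set up notation and rewrite
$(e1)_\beta$--$(e4)_\beta$. Section~\ref{sec:GQG} records what we need about
$U$. Section~\ref{sec:traces} treats traces and modules, and
Section~\ref{sec:centers} relates traces to $\Zo$. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:reflection}, and its symmetric version is deduced in
Section~\ref{sec:sym}.

\section{Notation}\label{sec:notation}

Put $(n)_q=1+q+\dots+q^{n-1}$ for $n\ge0$. Then $(n)_{q_\beta}=0$ if and only
if $n\in c_\beta\Z$. If $q_\beta\ne1$, this is also equivalent to
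$q_\beta^n=1$. Congruence modulo $0$ means equality.

Put $\A_\pi^+=\sum_i\Z_{\ge0}\pi(i)$. For $\xi,\eta\in\X$, write
$\eta\le_\pi\xi$ if $\xi\in\eta+\A_\pi^+$. This is a partial order with finite
intervals. For $\beta\ne0$, a {\it $\beta$-line} is a subset $\xi+\Z\beta$ of
$\X$. If $p$ is a function on $\X$ and $\Gamma$ is a line, then $p|_\Gamma$
denotes the function equal to $p$ on $\Gamma$ and to $0$ elsewhere.

To $\xi=(\lambda,\mu)\in\X$ we attach the algebra homomorphism
\[
\Lambda_\xi:U^0\to\K,\qquad
\Lambda_\xi(K_a)=\chi(a,\mu),\quad
\Lambda_\xi(L_a)=\omega(a)^{-1}\chi(\lambda,a).
\]
Then $w_\beta(\xi)=\Lambda_\xi(K_\beta)/\Lambda_\xi(L_\beta)$, and
\begin{equation}\label{eq:shift}
\Lambda_{\xi+\nu}(K_a)=\chi(a,\nu)\Lambda_\xi(K_a),\qquad
\Lambda_{\xi+\nu}(L_a)=\chi(\nu,a)^{-1}\Lambda_\xi(L_a).
\end{equation}

\section{Rank-one argument}\label{sec:rankone}

Fix $\beta\in\A\setminus\{0\}$, and write $q$, $c$, $w$ for $q_\beta$,
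$c_\beta$, $w_\beta$. Choose a function $\phi=\phi_\beta:\X\to\K$ with
\begin{equation}\label{eq:phi}
\phi(\xi)-\phi(\xi-\beta)=\Lambda_\xi(L_\beta-K_\beta).
\end{equation}
It is unique up to an additive constant on each $\beta$-line. Summing two
geometric progressions with the help of \eqref{eq:shift}, we get
\begin{equation}\label{eq:phin}
\phi(\xi)-\phi(\xi-n\beta)
=\Lambda_\xi(L_\beta)\,(n)_q\,\bigl(1-q^{1-n}w(\xi)\bigr)\qquad(n\ge0).
\end{equation}
A {\it $\beta$-class} is a non-empty fiber of the restriction of $\phi$ to a
$\beta$-line. We call $p\in\cF$ {\it $\beta$-balanced} if
\begin{equation}\label{eq:bal}
\sum_{\xi\in C}\bigl(p(\xi)-p(\xi+\beta)\bigr)=0
\qquad\text{for every $\beta$-class }C.
\end{equation}

\begin{lemma}\label{lem:equations}
A function $p\in\cF$ satisfies $(e1)_\beta$--$(e4)_\beta$ if and only if it is
$\beta$-balanced.
\end{lemma}

\begin{proof}
Both properties can be checked on one line $\xi_0+\Z\beta$ at a time. Write $n$
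for the point $\xi_0+n\beta$, so that $w(n)=q^{2n}w(0)$. All congruences are
modulo $c$. Put $\bar p(n)=\sum_{m\equiv n}p(m)$.

{\it Case 1: $w(0)\notin q^{\Z}$.} By \eqref{eq:phin}, the classes are the
residue classes modulo $c$. So \eqref{eq:bal} says that $\bar p$ is constant.
For $c\ge2$ this is $(e4)_\beta$. For $c=0$ it is $(e2)_\beta$, because then
$\bar p=p$ has finite support.

{\it Case 2: $w(0)=q=1$.} The whole line is one class, so \eqref{eq:bal} always
holds. The conditions $(e1)_\beta$--$(e4)_\beta$ are empty too.

{\it Case 3: $w(0)\in q^{\Z}$ and $q\ne1$.} Choose $\xi_0$ so that
$w(n)=q^{2n-e}$ with $e\in\{0,1\}$. Then $(e1)_\beta$ and $(e3)_\beta$ say that
\[
d(n):=\bar p(n)-\bar p(e-n)
\]
vanishes for all $n$. By \eqref{eq:phin}, the class of $n$ consists of all $m$
with $m\equiv n$ or $m\equiv e-1-n$. For this class the sum in \eqref{eq:bal}
equals
\[
\begin{cases}
d(n)-d(n+1)&\text{if }n\not\equiv e-1-n,\\
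d(n)=-d(n+1)&\text{if }n\equiv e-1-n.
\end{cases}
\]
So $d=0$ implies \eqref{eq:bal}. Conversely, \eqref{eq:bal} implies that $d$ is
constant. It also implies $d(0)=0$: this is trivial for $e=0$, and for $e=1$
the second alternative applies to $n=0$.
\end{proof}

Let $n_\beta(\xi)$ be the least $n\ge1$ with $\phi(\xi-n\beta)=\phi(\xi)$, or
$\infty$ if there is no such $n$. Let $\sigma^\beta_\xi$ be the indicator
function of $\{\xi-n\beta\mid0\le n<n_\beta(\xi)\}$.

\begin{lemma}\label{lem:strings}
Every $\beta$-balanced function is a finite linear combination of functions
$\sigma^\beta_\xi$ with $n_\beta(\xi)<\infty$.
\end{lemma}

\begin{proof}
The operator $(Dp)(\xi)=p(\xi)-p(\xi+\beta)$ is injective on $\cF$. If $p$ is
balanced, then $Dp$ has sum zero on each class. Hence $Dp$ is a finite
combination of differences $\delta_\xi-\delta_{\xi-n_\beta(\xi)\beta}$ of delta
functions at consecutive members of a class. Such a difference is
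$D\sigma^\beta_\xi$.
\end{proof}

\section{Generalized quantum groups}\label{sec:GQG}

\subsection{Commutation formulas}

By (U3), $\vartheta(XK_\lambda,YL_\mu)=\chi(\lambda,\mu)\vartheta(X,Y)$ for
$X\in U^+$ and $Y\in U^-$. Moreover the finite-dimensional graded pieces
$U^+_\nu$ and $U^-_{-\nu'}$ are orthogonal for $\nu\ne\nu'$ and dual for
$\nu=\nu'$. So we can define operators $\partial_i$, $\partial_i'$ on $U^-$ and
on $U^+$ by
\begin{equation}\label{eq:adj}
\begin{aligned}
\vartheta(X,\partial_iY)&=\vartheta(XE_i,Y),&\quad
\vartheta(X,\partial'_iY)&=\vartheta(E_iX,Y),\\
\vartheta(\partial_iX,Y)&=\vartheta(X,YF_i),&
\vartheta(\partial'_iX,Y)&=\vartheta(X,F_iY).
\end{aligned}
\end{equation}
The next lemma is standard; compare \cite[Proposition~3.1.6]{Lu93}.

\begin{lemma}\label{lem:comm}
For $X\in U^+$ and $Y\in U^-$,
\[
[E_i,Y]=\partial_i(Y)L_{\al_i}-K_{\al_i}\partial'_i(Y),\qquad
[X,F_i]=L_{\al_i}\partial'_i(X)-\partial_i(X)K_{\al_i}.
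\]
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be words in the generators. Write $|\cdot|\in\A^+_\pi$ for the
degree of a word, up to sign. The rules in (U3) give
\begin{align*}
\partial_iY&=\textstyle\sum\chi(|Y''|,\al_i)\,Y'Y'',&
\partial'_iY&=\textstyle\sum\chi(\al_i,|Y'|)\,Y'Y'',\\
\partial_iX&=\textstyle\sum\chi(\al_i,|X''|)\,X'X'',&
\partial'_iX&=\textstyle\sum\chi(|X'|,\al_i)\,X'X'',
\end{align*}
where the sums run over the factorizations $Y=Y'F_iY''$ and $X=X'E_iX''$ of the
words. The same sums appear when $K_{\al_i}$ and $L_{\al_i}$ are moved to the
indicated sides in $[E_i,Y]=\sum Y'(L_{\al_i}-K_{\al_i})Y''$ and
$[X,F_i]=\sum X'(L_{\al_i}-K_{\al_i})X''$.
\end{proof}

\subsection{Lusztig isomorphisms}

From now on $R^+$ is finite. About the roots we use only the inclusions
$\pi(I)\subset R^+(\chi,\pi)\subset\A^+_\pi\setminus\{0\}$ and the following
theorem. It is restated in the present notation in
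\cite[Proposition~6.5 and Theorem~6.7]{BY18}.

\begin{theorem}[{Heckenberger \cite[Proposition~1]{He06}, \cite[Theorem~6.11]{He10}}]
\label{thm:Hec}
Let $R^+(\chi,\pi)$ be finite and $i\in I$. There are integers $N_{ij}\ge0$
$(j\ne i)$ such that the basis $\pi'$ given by $\pi'(i)=-\al_i$ and
$\pi'(j)=\al_j+N_{ij}\al_i$ has the following properties.

{\rm(1)} $R^+(\chi,\pi')=(R^+(\chi,\pi)\setminus\{\al_i\})\cup\{-\al_i\}$.

{\rm(2)} There is an isomorphism of $\A$-graded algebras
$U(\chi,\pi')\to U(\chi,\pi)$ fixing every $K_\lambda$ and $L_\lambda$.
\end{theorem}

We call $\pi'$ the {\it reflection of $\pi$ at $\al_i$}, and we identify
$U(\chi,\pi')$ with $U$ by (2). Thus a reflection changes the generators $E_j$,
$F_j$, but it changes neither the grading nor $U^0$.

\begin{lemma}\label{lem:chain}
Let $\kappa=|R^+|$. There are bases $\pi_0=\pi,\pi_1,\dots,\pi_\kappa$, with
$\pi_t$ the reflection of $\pi_{t-1}$ at some $\beta_t\in\pi_{t-1}(I)$, such
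that $R^+=\{\beta_1,\dots,\beta_\kappa\}$ and $\A^+_{\pi_\kappa}=-\A^+_\pi$.
\end{lemma}

\begin{proof}
Suppose that $t<\kappa$ and that $R^+(\chi,\pi_t)$ arises from $R^+$ by changing
the signs of $t$ distinct roots $\beta_1,\dots,\beta_t$. Then
$R^+(\chi,\pi_t)\not\subset-\A^+_\pi$, so $\pi_t(I)\not\subset-\A^+_\pi$. Hence
$\pi_t(I)$ contains some $\beta_{t+1}\in R^+\setminus\{\beta_1,\dots,\beta_t\}$.
Reflect at it and use Theorem~\ref{thm:Hec}(1). After $\kappa$ steps we have
$R^+(\chi,\pi_\kappa)=-R^+$, and this set generates the monoid
$\A^+_{\pi_\kappa}$.
\end{proof}

\section{Traces and modules}\label{sec:traces}

\subsection{Traces}

A {\it trace} is a family $\tau=(\tau_\xi)_{\xi\in\X}$ of linear forms on $U_0$
such that
\begin{itemize}
\item[(T1)] $\tau_\xi(uH)=\Lambda_\xi(H)\,\tau_\xi(u)$ for $u\in U_0$ and
$H\in U^0$;
\item[(T2)] $\tau_{\xi+\nu}(xy)=\tau_\xi(yx)$ for $x\in U_\nu$ and
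$y\in U_{-\nu}$.
\end{itemize}
It is {\it finite} if $\tau_\xi=0$ for all but finitely many $\xi$. Its
{\it character} is the function $\ch\tau:\xi\mapsto\tau_\xi(1)$. By (U1) and
\eqref{eq:shift}, condition (T1) alone implies
\begin{equation}\label{eq:middle}
\tau_\xi(yHx)=\Lambda_{\xi+\nu}(H)\,\tau_\xi(yx)
\qquad(x\in U_\nu,\ y\in U_{-\nu},\ H\in U^0).
\end{equation}
By (U2), a family satisfying (T1) amounts to an arbitrary collection of
bilinear forms $(Y,X)\mapsto\tau_\xi(YX)$ on $U^-_{-\nu}\times U^+_\nu$, one for
each pair $(\xi,\nu)\in\X\times\A^+_\pi$.

\begin{lemma}\label{lem:inj}
A finite trace with character zero is zero.
\end{lemma}

\begin{proof}
We show by induction on the height of $\nu$ that $\tau_\xi(YX)=0$ for all
$\xi$, $Y\in U^-_{-\nu}$ and $X\in U^+_\nu$. For $\nu=0$ this is the
hypothesis. For $\nu\ne0$, the commutator $[X,Y]$ lies in the sum of the spaces
$U^-_{-\nu'}U^+_{\nu'}U^0$ with $\nu'$ of smaller height. Hence
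$\tau_\xi(YX)=\tau_{\xi+\nu}(XY)=\tau_{\xi+\nu}(YX)$. A finitely supported
function of $\xi$ with period $\nu$ is zero.
\end{proof}

\begin{lemma}\label{lem:telescope}
Let $\beta\ne0$, and let $E\in U_\beta$ and $F\in U_{-\beta}$ satisfy
$[E,F]=L_\beta-K_\beta$. Let $\Gamma$ be a $\beta$-line, and let $\tau$ be a
trace with $\tau_\xi=0$ for all but finitely many $\xi\in\Gamma$. Then
$(\ch\tau)|_\Gamma$ is $\beta$-balanced.
\end{lemma}

\begin{proof}
Put $p=\ch\tau$ and $\phi=\phi_\beta$. For a polynomial $g$ over $\K$, put
$G(\xi)=\tau_\xi\bigl(g(FE+\phi(\xi))\bigr)$. Since $U^0$ is central in $U_0$,
(T1) and \eqref{eq:phi} give
\[
G(\xi+\beta)=\tau_{\xi+\beta}\bigl(g(EF+\phi(\xi))\bigr).
\]
By (T2), $\tau_\xi((FE)^r)=\tau_{\xi+\beta}((EF)^r)$ for $r\ge1$. So when we
expand in powers of $FE$ and $EF$, only the constant terms survive in the
difference:
\[
G(\xi)-G(\xi+\beta)=g(\phi(\xi))\bigl(p(\xi)-p(\xi+\beta)\bigr).
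\]
The sum of the left side over $\xi\in\Gamma$ is zero. On the right, only
finitely many $\xi\in\Gamma$ have $p(\xi)\ne p(\xi+\beta)$. Choose $g$ to be $1$
at one of the corresponding values $\phi(\xi)$ and $0$ at the others. This
gives \eqref{eq:bal}.
\end{proof}

\subsection{Highest weight modules}\label{ssec:modules}

A {\it weight module} is a $U$-module with a grading
$V=\bigoplus_{\xi\in\X}V_\xi$ such that $\dim V_\xi<\infty$,
$U_\nu V_\xi\subset V_{\xi+\nu}$, and $U^0$ acts on $V_\xi$ by $\Lambda_\xi$.
The grading is part of the structure, since different $\xi$ may have the same
$\Lambda_\xi$. Submodules, isomorphisms and simplicity are meant in the graded
sense. The {\it weights} of $V$ are the $\xi$ with $V_\xi\ne0$. The forms
$u\mapsto\tr(u|V_\xi)$ constitute a trace. We denote its character by $\ch V$,
so that $(\ch V)(\xi)$ is $\dim V_\xi$, viewed in $\K$.

By (U2) and \eqref{eq:shift}, the Verma module $U^-v$ with $E_iv=0$ $(i\in I)$
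and $Hv=\Lambda_\xi(H)v$ $(H\in U^0)$ is a weight module, with $v$ of weight
$\xi$. No proper submodule has the weight $\xi$, so there is a unique simple
quotient $\cL_\pi(\xi)$. Its weights are $\le_\pi\xi$, and $\xi$ has
multiplicity one. Any simple weight module containing a non-zero vector of
weight $\xi$ killed by all $E_i$ is isomorphic to $\cL_\pi(\xi)$.

The notions of trace and of weight module involve only the grading and $U^0$.
They are therefore unchanged when $\pi$ is reflected.

\begin{lemma}\label{lem:simple}
Let $V=\cL_\pi(\xi)$, let $\al=\al_i$, and let $\pi'$ be the reflection of
$\pi$ at $\al$.

{\rm(1)} The restriction of $\ch V$ to $\xi+\Z\al$ is $\sigma^\al_\xi$.

{\rm(2)} If $n_\al(\xi)<\infty$, then $V\cong\cL_{\pi'}(\xi')$ for some
$\xi'\in\xi+\Z\al$, and $V$ has only finitely many weights on each $\al$-line.
\end{lemma}

\begin{proof}
(1) The space $V_{\xi-n\al}$ is spanned by $F_i^nv$. For $n\ge1$ we have
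$E_jF_i^nv=0$ if $j\ne i$, and by \eqref{eq:phi},
\[
E_iF_i^nv=\bigl(\phi_\al(\xi)-\phi_\al(\xi-n\al)\bigr)F_i^{n-1}v .
\]
As $V$ is simple, a vector of weight other than $\xi$ which is killed by all
$E_j$ is zero. Hence $F_i^nv\ne0$ exactly when $n<n_\al(\xi)$.

(2) Put $\xi'=\xi-(n_\al(\xi)-1)\al$. We have just seen that $\xi'$ is a weight
and that $\xi'+\pi'(i)=\xi'-\al$ is not. For $j\ne i$, the point $\xi'+\pi'(j)$
is not $\le_\pi\xi$, so it is not a weight either. Thus the generators $E_j$
belonging to $\pi'$ kill $V_{\xi'}$, and $V\cong\cL_{\pi'}(\xi')$. If
$\eta+n\al$ is a weight, then $\eta+n\al\le_\pi\xi$ bounds $n$ from above, and
$\eta+n\al\le_{\pi'}\xi'$ bounds $n$ from below.
\end{proof}

\section{Skew centers}\label{sec:centers}

\begin{proposition}\label{prop:center}
There is a linear bijection $Z\mapsto\tau^Z$ from $\Zo$ onto the space of
finite traces such that $\HC(Z)=\iota(\ch\tau^Z)$.
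\end{proposition}

\begin{proof}
{\it Step 1: coordinates.} For $u\in U$ and $\lambda,\mu\in\A$, define a
bilinear form $u_{\lambda,\mu}$ on $U^-\times U^+$, depending linearly on $u$,
by
\[
(K_aY_0L_bX_0)_{\lambda,\mu}(Y,X)
=\delta_{a,\lambda}\,\delta_{b,\mu}\,\hat\rho(\lambda)^{-1}\,
\vartheta(X_0,Y)\,\vartheta(X,Y_0)
\]
for $Y_0\in U^-$ and $X_0\in U^+$. This is well defined by (U2). These forms
determine $u$, because $\vartheta$ is non-degenerate. For $Z\in U_0$, let
$\tau=\tau^Z$ be the family which satisfies (T1) and
\begin{equation}\label{eq:tauZ}
\tau_{(\lambda+\nu,\mu)}(YX)=Z_{\lambda,\mu}(Y,X)
\qquad(Y\in U^-_{-\nu},\ X\in U^+_\nu).
\end{equation}
The case $\nu=0$ shows that the component of $Z$ in $U^0$ is $\iota(\ch\tau)$.

Since $U^+_\nu$ and $U^-_{-\nu}$ are dual, $Z\mapsto\tau^Z$ is a bijection from
$U_0$ onto the families satisfying (T1) for which
$\tau_\xi(U^-_{-\nu}U^+_\nu)\ne0$ holds for only finitely many pairs
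$(\xi,\nu)$. Every finite trace is such a family: by (T2),
$\tau_\xi(U^-_{-\nu}U^+_\nu)\ne0$ forces both $\tau_\xi\ne0$ and
$\tau_{\xi+\nu}\ne0$. It remains to show that $Z\in\Zo$ if and only if $\tau^Z$
satisfies (T2).

{\it Step 2: two identities.} Fix $i$ and omit it from $\al_i$, $E_i$, $F_i$,
$\partial_i$, $\partial'_i$. For $Z=K_aY_0L_bX_0\in U_0$, (U1) and
Lemma~\ref{lem:comm} give $FZ=\chi(a,\al)K_aFY_0L_bX_0$ and
\begin{align*}
\chi(a,\al)EZ&=\chi(\al,b)K_aY_0L_bEX_0+K_a\partial(Y_0)L_{b+\al}X_0\\
&\qquad-K_{a+\al}\partial'(Y_0)L_bX_0,\\
ZF&=\chi(\al,b)K_aY_0FL_bX_0+K_aY_0L_{b+\al}\partial'(X_0)\\
&\qquad-\chi(\al,\al)K_{a+\al}Y_0L_b\partial(X_0).
\end{align*}
Take coordinates, using \eqref{eq:adj} and $\hat\rho(\al)=\chi(\al,\al)$. With
$k=\chi(\al,\mu)$ and $l=\omega(\al)^{-1}\chi(\lambda,\al)$, we obtain for all
$Z\in U_0$
\begin{equation}\label{eq:E}
\begin{split}
&\chi(\lambda,\al)\bigl(EZ-\omega(\al)^{-1}ZE\bigr)_{\lambda,\mu}(Y,X)
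=Z_{\lambda,\mu-\al}(Y,XE)\\
&\qquad-\bigl\{Z_{\lambda-\al,\mu}(Y,EX)+lZ_{\lambda,\mu}(\partial Y,X)
-kZ_{\lambda,\mu}(\partial'Y,X)\bigr\},
\end{split}
\end{equation}
\begin{equation}\label{eq:F}
\begin{split}
&\bigl(ZF-\omega(\al)^{-1}FZ\bigr)_{\lambda,\mu}(Y,X)
=Z_{\lambda,\mu-\al}(FY,X)\\
&\qquad-\bigl\{Z_{\lambda-\al,\mu}(YF,X)+lZ_{\lambda,\mu}(Y,\partial'X)
-kZ_{\lambda,\mu}(Y,\partial X)\bigr\}.
\end{split}
\end{equation}
For reasons of degree, we need only consider
$(Y,X)\in U^-_{-\nu-\al}\times U^+_\nu$ in \eqref{eq:E} and
$(Y,X)\in U^-_{-\nu}\times U^+_{\nu+\al}$ in \eqref{eq:F}, where
$\nu\in\A^+_\pi$. Put $\xi=(\lambda+\nu,\mu)$. Then $k=\Lambda_\xi(K_\al)$,
$l=\Lambda_{\xi+\nu}(L_\al)$ and $\xi-\al=(\lambda+\nu+\al,\mu-\al)$.
Lemma~\ref{lem:comm} also gives
\begin{align*}
EYX&=YEX+\partial(Y)L_\al X-K_\al\partial'(Y)X,\\
YXF&=YFX+YL_\al\partial'(X)-Y\partial(X)K_\al .
\end{align*}
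So, by \eqref{eq:tauZ} and \eqref{eq:middle}, the right sides of \eqref{eq:E}
and \eqref{eq:F} are, term by term,
\[
\tau_{\xi-\al}(YXE)-\tau_\xi(EYX)\qquad\text{and}\qquad
\tau_{\xi-\al}(FYX)-\tau_\xi(YXF).
\]

{\it Step 3: conclusion.} Every $Z\in U_0$ commutes with $U^0$. Hence Step~2
shows that $Z\in\Zo$ if and only if (T2) holds whenever $x$ is some $E_i$ or
$F_i$ and $y$ has the form $YX$. In that case, by \eqref{eq:middle} and (U2), it
holds for these $x$ and all $y$. It holds trivially for $x\in U^0$. Finally, if
it holds for $x\in U_\nu$ and for $x'\in U_{\nu'}$, then it holds for $xx'$,
since
\[
\tau_{\xi+\nu+\nu'}(xx'y)=\tau_{\xi+\nu'}(x'yx)=\tau_\xi(yxx').\qedhere
\]
\end{proof}

\section{Reflection argument}\label{sec:reflection}

\subsection{Expansions in simple characters}

A {\it $\pi$-expansion} of $p\in\cF$ is an identity
\begin{equation}\label{eq:exp}
p=\sum_{\xi\in S}m_\xi\ch\cL_\pi(\xi)\qquad(m_\xi\in\K^\times),
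\end{equation}
where $S\subset\X$ has only finitely many elements $\ge_\pi\eta$ for each
$\eta\in\X$. The sum may be infinite, but it is finite at each point of $\X$.

\begin{lemma}\label{lem:exp}
Every $p\in\cF$ has a $\pi$-expansion. In any $\pi$-expansion of $p$, all
weights of the modules which occur lie in $\supp p-\A^+_\pi$.
\end{lemma}

\begin{proof}
The set $\Omega=\supp p-\A^+_\pi$ has only finitely many elements above any
given point. So we can define $m_\eta$ for $\eta\in\Omega$ recursively by
\[
m_\eta=p(\eta)-\sum_{\xi\in\Omega,\ \xi>_\pi\eta}m_\xi\dim\cL_\pi(\xi)_\eta .
\]
Discarding the zero coefficients gives an expansion. In any expansion, each
element of $S$ lies below a maximal element $\xi$ of $S$, and for such $\xi$ we
have $p(\xi)=m_\xi\ne0$.
\end{proof}

\begin{proposition}\label{prop:reflect}
Let $\pi'$ be the reflection of $\pi$ at $\al=\al_i$, and let $p\in\cF$ be
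$\al$-balanced. Then every $\pi$-expansion of $p$ is also a $\pi'$-expansion,
with the same modules and the same coefficients.
\end{proposition}

\begin{proof}
Order the $\al$-lines by declaring $\Gamma\le\Gamma+\nu$ for $\nu\in\A^+_\pi$.
This is a partial order with finite intervals. The basis $\pi'$ defines the
same order, because $\pi'(j)-\pi(j)\in\Z\al$ for all $j$. Take an expansion
\eqref{eq:exp}. By Lemma~\ref{lem:exp}, above any line there are only finitely
many lines meeting $S$. We claim that for every line $\Gamma$,
\begin{equation}\label{eq:claim}
S\cap\Gamma\text{ is finite, and }n_\al(\xi)<\infty
\text{ for all }\xi\in S\cap\Gamma .
\end{equation}

Suppose not, and let $\Gamma$ be a maximal line for which \eqref{eq:claim}
fails. Let $S'$ be the set of elements of $S$ on lines strictly above $\Gamma$.
Then $S'$ is finite. For $\xi\in S'$, the function
$(\ch\cL_\pi(\xi))|_\Gamma$ is finitely supported and $\al$-balanced, by
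Lemmas~\ref{lem:simple}(2) and~\ref{lem:telescope}. Restricting \eqref{eq:exp}
to $\Gamma$ and using Lemma~\ref{lem:simple}(1), we get
\[
\sum_{\xi\in S\cap\Gamma}m_\xi\sigma^\al_\xi
=p|_\Gamma-\sum_{\xi\in S'}m_\xi\,(\ch\cL_\pi(\xi))|_\Gamma .
\]
The right side is $\al$-balanced. By Lemma~\ref{lem:strings} it equals a finite
sum $\sum_{\xi\in\Gamma}m'_\xi\sigma^\al_\xi$, with $m'_\xi=0$ whenever
$n_\al(\xi)=\infty$. Put $m_\xi=0$ for $\xi\notin S$. If $m$ and $m'$ differed
on $\Gamma$, there would be a highest point where they differ, since
$S\cap\Gamma$ is bounded above. The two sums would take different values at
that point. Hence $m=m'$ on $\Gamma$, so \eqref{eq:claim} holds for $\Gamma$.
This contradiction proves the claim.

By \eqref{eq:claim} and Lemma~\ref{lem:simple}(2), for each $\xi\in S$ we have
$\cL_\pi(\xi)\cong\cL_{\pi'}(\xi')$ with $\xi'$ on the line of $\xi$. The
$\xi'$ are distinct, because the modules are pairwise non-isomorphic. If
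$\xi'\ge_{\pi'}\eta$, then $\xi+\Z\al\ge\eta+\Z\al$. For a given $\eta$, this
leaves only finitely many $\xi\in S$, again by \eqref{eq:claim}.
\end{proof}

\subsection{Harish-Chandra-type theorem}

\begin{theorem}\label{thm:char}
For $p\in\cF$ the following are equivalent.

{\rm(a)} $p$ is the character of a finite trace.

{\rm(b)} $p$ is $\beta$-balanced for every $\beta\in R^+$.

{\rm(c)} $p$ is a linear combination of characters of finite-dimensional simple
weight modules.
\end{theorem}

\begin{proof}
Take $\pi_t$ and $\beta_t$ as in Lemma~\ref{lem:chain}.

(a)$\Rightarrow$(b). Each $\beta\in R^+$ is some $\beta_t\in\pi_{t-1}(I)$. Apply
Lemma~\ref{lem:telescope} to the generators of degrees $\pm\beta_t$ belonging to
$\pi_{t-1}$.

(b)$\Rightarrow$(c). Take a $\pi$-expansion of $p$. Apply
Proposition~\ref{prop:reflect} to $\pi_0,\dots,\pi_{\kappa-1}$ in turn. It shows
that this expansion is also a $\pi_\kappa$-expansion. By Lemma~\ref{lem:exp} for
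$\pi$ and for $\pi_\kappa$, all weights of the modules which occur lie in
\[
(\supp p-\A^+_\pi)\cap(\supp p+\A^+_\pi).
\]
This set is finite. So only finitely many modules occur, and each of them is
finite-dimensional.

(c)$\Rightarrow$(a). A finite-dimensional weight module defines a finite trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:center} and Lemma~\ref{lem:inj}, $\HC$ is injective,
and its image consists of the $\iota(p)$ with $p$ as in (a). By
Lemma~\ref{lem:equations}, $\Bo$ consists of the $\iota(p)$ with $p$ as in (b).
So Theorem~\ref{thm:char} gives (1), and it shows that the elements in (2) span
$\Bo$. A finite-dimensional simple weight module is isomorphic to
$\cL_\pi(\xi)$, where $\xi$ is a maximal weight. The characters of the
$\cL_\pi(\xi)$ are unitriangular with respect to $\le_\pi$, so they are linearly
independent.
\end{proof}

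\begin{remark}
In \cite{BY19} the highest weights are written as
$K_aL_b\mapsto\omega(a)\chi(a,\mu)\chi(\lambda,b)$. This is the composite of
$\Lambda_{(\lambda,\mu)}$ with the automorphism of $U$ given by
$K_aL_b\mapsto\omega(a+b)K_aL_b$, $E_i\mapsto\omega(\al_i)E_i$ and
$F_i\mapsto F_i$. Twisting by this automorphism does not change weight
multiplicities. So Theorem~\ref{thm:main}(2) is \cite[Conjecture~(3.13)]{BY19},
up to the normalization of the basis elements.
\end{remark}

\section{Symmetric case}\label{sec:sym}

Suppose that $\chi$ is symmetric. Then the elements $K_\lambda L_\lambda$ are
central. Put $\check U=U/(K_\lambda L_\lambda-1\mid\lambda\in\A)$, and let
$\check K_\gamma$ be the image of $K_\gamma$. The skew center and the
Harish-Chandra map of $\check U$ are defined as for $U$. We deduce
\cite[Theorem~1.2]{BY18} by the reduction used in that paper.

\begin{corollary}
The Harish-Chandra map of $\check U$ is injective. An element
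$\sum_\gamma a_\gamma\check K_\gamma$ lies in its image if and only if
$\sum_{\lambda+\mu=\delta}a_{\lambda-\mu}K_\lambda L_\mu\in\Bo$ for every
$\delta\in\A$.
\end{corollary}

\begin{proof}
Give $U$ a second $\A$-grading, in which $K_\lambda$ and $L_\lambda$ have degree
$\lambda$, $E_i$ has degree $\al_i$, and $F_i$ has degree $0$. The central unit
$K_\lambda L_\lambda$ has degree $2\lambda$. So $\check U$ is graded by
$\A/2\A$, and the component of $U$ of degree $\delta$ maps bijectively onto the
component of $\check U$ of degree $\delta+2\A$. As the generators are
homogeneous, both skew centers are graded, and these bijections identify their
components. They also commute with the Harish-Chandra maps. Now apply
Theorem~\ref{thm:main}(1) to each component.
\end{proof}

\begin{thebibliography}{LWY22}

\bibitem[AYY15]{AYY15} S.~Azam, H.~Yamane and M.~Yousofzadeh, Classification of
finite-dimensional irreducible representations of generalized quantum groups
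via Weyl groupoids, Publ. Res. Inst. Math. Sci. 51 (2015), 59--130.

\bibitem[BY15]{BY15} P.~Batra and H.~Yamane, Skew centers of rank-one
generalized quantum groups, Toyama Math. J. 37 (2015), 189--202.

\bibitem[BY18]{BY18} P.~Batra and H.~Yamane, Centers of generalized quantum
groups, J. Pure Appl. Algebra 222 (2018), 1203--1241; arXiv:1309.1651.

\bibitem[BY19]{BY19} P.~Batra and H.~Yamane, Natural elements of center of
generalized quantum groups, arXiv:1901.05234.

\bibitem[Dr90]{Dr90} V.~G.~Drinfeld, On almost cocommutative Hopf algebras,
Leningrad Math. J. 1 (1990), 321--342.

\bibitem[Go22]{Go22} M.~Gorelik, On the character ring of a quasireductive Lie
superalgebra, arXiv:2203.04932.

\bibitem[He06]{He06} I.~Heckenberger, The Weyl groupoid of a Nichols algebra of
diagonal type, Invent. Math. 164 (2006), 175--188.

\bibitem[He10]{He10} I.~Heckenberger, Lusztig isomorphisms for Drinfel'd doubles
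of bosonizations of Nichols algebras of diagonal type, J. Algebra 323 (2010),
2130--2182.

\bibitem[HY10]{HY10} I.~Heckenberger and H.~Yamane, Drinfel'd doubles and
Shapovalov determinants, Rev. Un. Mat. Argentina 51 (2010), 107--146.

\bibitem[Kac84]{Kac84} V.~G.~Kac, Laplace operators of infinite-dimensional Lie
algebras and theta functions, Proc. Nat. Acad. Sci. U.S.A. 81 (1984), 645--647.

\bibitem[Kh99]{Kh99} V.~K.~Kharchenko, A quantum analog of the
Poincar\'e--Birkhoff--Witt theorem, Algebra and Logic 38 (1999), 259--276.

\bibitem[LWY22]{LWY22} Y.~Luo, Y.~Wang and Y.~Ye, On the Harish-Chandra
homomorphism for quantum superalgebras, Comm. Math. Phys. 393 (2022);
arXiv:2111.04023.

\bibitem[Lu93]{Lu93} G.~Lusztig, Introduction to Quantum Groups, Birkh\"auser,
Boston, 1993.

\bibitem[Ro90]{Ro90} M.~Rosso, Analogues de la forme de Killing et du
th\'eor\`eme d'Harish-Chandra pour les groupes quantiques, Ann. Sci. \'Ecole
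Norm. Sup. (4) 23 (1990), 445--467.

\bibitem[SV11]{SV11} A.~N.~Sergeev and A.~P.~Veselov, Grothendieck rings of basic
classical Lie superalgebras, Ann. of Math. (2) 173 (2011), 663--703.

\bibitem[Ta92]{Ta92} T.~Tanisaki, Killing forms, Harish-Chandra isomorphisms,
and universal $R$-matrices for quantum algebras, Internat. J. Modern Phys. A 7,
Suppl.~1B (1992), 941--961.

\bibitem[Ya19]{Ya19} H.~Yamane, Typical irreducible characters of generalized
quantum groups, arXiv:1909.08881.

\end{thebibliography}

\end{document}
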